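\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}

\title{The Bar\'at--Thomassen theorem for infinite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every finite tree $T$ with $m$ edges there is a number $k(T)$ such that each finite $k(T)$-edge-connected graph of size divisible by $m$ decomposes into copies of $T$. Merker conjectured that an analogous statement holds for infinite graphs. We prove this conjecture for graphs of arbitrary cardinality, showing that edge-connectivity $k(T)+m$ is enough. In fact, only the cuts with a finite side have to be large. When the minimum degree is large, we show that the edge-connectivity needed by infinite graphs either equals the one needed by finite graphs or exceeds it by exactly one, and that the latter case does occur. In particular, every infinite $4$-edge-connected graph of sufficiently large minimum degree decomposes into paths of any prescribed length.
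\end{abstract}

\section{Introduction}
\paragraph{}
All graphs in this paper are simple, and $T$ always denotes a finite tree with $m\geq 1$ edges. A \textbf{$T$-decomposition} of a graph $G$ is a partition of $E(G)$ into edge sets of subgraphs isomorphic to $T$. For $X\subseteq V(G)$, let $\delta_G(X)$ be the set of edges with exactly one endpoint in $X$, and put $d_G(X)=|\delta_G(X)|$. Given a positive integer $k$, there are two natural ways of asking these cuts to be large:

\begin{itemize}
\item $G$ is \textbf{$k$-edge-connected} if $d_G(X)\geq k$ for every non-empty proper subset $X$ of $V(G)$;
\item an infinite graph $G$ is \textbf{$k$-edge-connected to infinity} if $d_G(X)\geq k$ for every non-empty \textit{finite} subset $X$ of $V(G)$.
\end{itemize}

For infinite graphs, the second requirement is much weaker than the first. For example, if $k\geq 2$, the $k$-regular tree is $k$-edge-connected to infinity, although all its edges are bridges.

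Bar\'at and Thomassen conjectured in \cite{BT} that, for every $T$, there is a positive integer $k$ such that every finite $k$-edge-connected graph of size divisible by $m$ has a $T$-decomposition. This was proved by Bensmail, Harutyunyan, Le, Merker and Thomass\'e in \cite{BHLMT}, and we write $k(T)$ for the least such $k$. Later work separated the role of the edge-connectivity from that of the degrees. Let us say that a pair $(k,d)$ of positive integers \textbf{suffices} for $T$ if every finite $k$-edge-connected graph of minimum degree at least $d$ and size divisible by $m$ has a $T$-decomposition. Improving on \cite{BHLT}, Klimo\v{s}ov\'a and Thomass\'e showed in \cite{KT} that for every path some pair $(3,d)$ suffices. Hasanvand showed in \cite{Hasanvand} that there is an absolute constant $C$ such that $(Cm,2^{Cm})$ suffices for every tree with $m$ edges.

The infinite version of the problem was posed by Merker in Section 7 of \cite{Merker}. He conjectured that, for every $T$, there is a number $k_\infty(T)$ such that every infinite $k_\infty(T)$-edge-connected graph has a $T$-decomposition. As evidence, he proved that infinite graphs of large edge-connectivity decompose into \textit{homomorphic} copies of $T$, that is, into graphs obtained from $T$ by identifying vertices while keeping all edges distinct. This settles the conjecture for graphs whose girth exceeds the diameter of $T$.

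Once the finite theorem is known, locally finite graphs can be treated by compactness, so the difficulty lies in the vertices of infinite degree. In a limit of finite decompositions, a copy of $T$ may lose whole branches at such a vertex. If one instead splits these vertices, as is done in \cite{Merker}, a copy of $T$ may contain two parts of the same vertex, and then it is no longer a tree when the splitting is undone. We avoid both problems and prove Merker's conjecture, under the weaker of the two hypotheses above:

\begin{thm}\label{t1}
Every infinite graph that is $(k(T)+m)$-edge-connected to infinity has a $T$-decomposition. In particular, so does every infinite $(k(T)+m)$-edge-connected graph.
\end{thm}

For graphs of large minimum degree we obtain a nearly exact answer. Let $c(T)$ be the least $k$ such that some pair $(k,d)$ suffices for $T$. Likewise, let $c_\infty(T)$ be the least positive integer $k$ for which there is an integer $d$ such that every infinite $k$-edge-connected graph of minimum degree at least $d$ has a $T$-decomposition.

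\begin{thm}\label{t2}
Every tree $T$ satisfies $c(T)\leq c_\infty(T)\leq c(T)+1$. The upper bound is attained by the path with two edges.
\end{thm}

Section \ref{limits} shows that compactness decomposes a countable graph into partial copies of $T$, which lack branches only at prescribed vertices. Section \ref{reservoir} shows that an infinite supply of such branches can be set aside beforehand, at a small total cost in edge-connectivity. In Section \ref{completion} this supply completes all the partial copies and is itself used up, in the spirit of the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. This proves Theorem \ref{t1}. Section \ref{implications} finishes the proof of Theorem \ref{t2} and gives applications to paths, forests and vertex-transitive graphs.

\section{Partial decompositions as limits of finite ones}\label{limits}
\paragraph{}
By an \textbf{embedding} of a tree $S$ in a graph $G$ we mean an injective homomorphism $\varphi:S\to G$. Its vertices and edges are those of its image, and its edge set is denoted by $E(\varphi)$. Given $P\subseteq V(G)$, a \textbf{$P$-fragment} is an embedding $\varphi:S\to G$ such that:
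\begin{itemize}
\item $S$ is a subtree of $T$ with at least one edge;
\item if $t\in V(S)$ is incident with an edge of $E(T)\setminus E(S)$, then $\varphi(t)\in P$.
\end{itemize}
A \textbf{decomposition into $P$-fragments} is a set of $P$-fragments whose edge sets partition $E(G)$. For $P=\emptyset$, it amounts to a $T$-decomposition. This section proves the following:

\begin{thm}\label{partial}
Suppose that $(k,d)$ suffices for $T$. Let $G$ be a countable graph, and let $P\subseteq V(G)$ contain all vertices of infinite degree. Assume that every vertex outside $P$ has degree at least $d$, and that $d_G(X)\geq k$ for every non-empty finite $X\subseteq V(G)\setminus P$. Then $G$ has a decomposition into $P$-fragments.
\end{thm}

Fragments arise by cutting copies of $T$. Let $\psi:T\to H$ be an embedding in some graph $H$, and let $P$ be a set of vertices. Consider the equivalence relation on $E(T)$ generated by the pairs of edges that share an endpoint $t$ with $\psi(t)\notin P$. Each class is the edge set of a subtree $S$, and we call the restrictions $\psi|_S$ the \textbf{$P$-pieces} of $\psi$. They are $P$-fragments, since all edges at $t$ are equivalent whenever $\psi(t)\notin P$. If $\psi(t)\in P$, then distinct edges at $t$ are inequivalent, because $T$ is a tree. Hence \textit{only leaves of $S$ can be mapped into $P$ by a piece $\psi|_S$}.

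Now let $G$ and $P$ be as in Theorem \ref{partial}. Fix finite sets $V_0\subseteq V_1\subseteq\dots$ whose union is $V(G)$. Let $Q_n$ be the set of vertices of $V_n$ that belong to $P$ or have a neighbor outside $V_n$. We build a finite graph $H_n$ from $G[V_n]$ as follows:
\begin{itemize}
\item add a clique on $N=k+d+m$ new vertices, and join each of them to every vertex of $Q_n$;
\item delete at most $m-1$ edges inside this clique, so that the total number of edges becomes divisible by $m$.
\end{itemize}

\begin{lemma}
Each $H_n$ has a $T$-decomposition.
\end{lemma}
\begin{proof}
Let $X$ be a non-empty proper subset of $V(H_n)$. If $X$ contains some but not all of the new vertices, then $d_{H_n}(X)\geq (N-1)-(m-1)\geq k$. Otherwise, passing to the complement if necessary, we may assume that $X\subseteq V_n$. If $X$ meets $Q_n$, then $d_{H_n}(X)\geq N$. If it does not, then $X$ avoids $P$ and $d_{H_n}(X)=d_G(X)\geq k$. Thus $H_n$ is $k$-edge-connected.

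The new vertices and those of $Q_n$ have degree at least $N-m\geq d$. Every other vertex lies outside $P$ and has the same degree as in $G$. So the lemma follows from the assumption that $(k,d)$ suffices for $T$.
\end{proof}

Fix a $T$-decomposition of each $H_n$, represent each of its members by an embedding of $T$, and cut these embeddings into their $P$-pieces. For an edge $e$ of $G[V_n]$, let $\varphi_n^e$ be the unique piece containing $e$.

\begin{lemma}\label{finitelymany}
For every $e\in E(G)$ there is a finite set $U_e\subseteq V(G)$ such that $\varphi_n^e$ is an embedding in $G[U_e]$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Consider the walks in $G$ of length at most $m$ that start at an endpoint of $e$ and whose vertices, except possibly the last, lie outside $P$. Let $U_e$ be the set of their last vertices. It contains the endpoints of $e$, and it is finite because the vertices outside $P$ have finite degree.

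Take $n$ with $U_e\subseteq V_n$, and write $\varphi=\varphi_n^e:S\to H_n$. Let $f$ be the edge of $S$ that is mapped to $e$. Given $t\in V(S)$, choose the path $t_0t_1\dots t_j$ in $S-f$ from an endpoint $t_0$ of $f$ to $t_j=t$. Then $j<m$. None of $t_0,\dots,t_{j-1}$ is a leaf of $S$, so none of them is mapped into $P$.

We show by induction on $i\leq j$ that $\varphi(t_0)\dots\varphi(t_i)$ is a path in $G$. This is clear for $i=0$. If it holds for some $i<j$, then all neighbors of $\varphi(t_i)$ in $G$ belong to $U_e\subseteq V_n$. Hence $\varphi(t_i)\notin Q_n$, so this vertex has the same neighbors in $H_n$ as in $G$, and the assertion holds for $i+1$. In particular, $\varphi(t)\in U_e$. Since $H_n[U_e]=G[U_e]$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
By Lemma \ref{finitelymany}, for each edge $e$ the sequence $(\varphi_n^e)_n$ takes only finitely many values. As $E(G)$ is countable, a diagonal argument gives a subsequence of the indices along which every one of these sequences is eventually constant. Denote the eventual value by $\varphi^e$. It is a $P$-fragment in $G$ containing $e$. If $e'\in E(\varphi^e)$, then $\varphi_n^{e'}=\varphi_n^e$ for all large $n$ in the subsequence, and so $\varphi^{e'}=\varphi^e$. Therefore the edge sets of the distinct fragments $\varphi^e$ partition $E(G)$.
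\end{proof}

\section{Construction of a reservoir}\label{reservoir}
\paragraph{}
In this section $G$ is a countably infinite graph, $I$ is its set of vertices of infinite degree, and $F=V(G)\setminus I$. We prepare the subgraphs that will later be used to complete $I$-fragments.

A \textbf{branch} of $T$ is a pair $(B,t)$, where $t\in V(T)$ and $B$ is the subtree induced by $t$ together with one component of $T-t$. A \textbf{request} is a tuple $(B,t,v,W)$, where $(B,t)$ is a branch, $v\in I$, and $W\subseteq V(G)\setminus\{v\}$ has at most $m-|E(B)|$ elements. An embedding $\psi:B\to G$ \textbf{answers} this request if $\psi(t)=v$ and no vertex of $\psi$ lies in $W$. Such an embedding is an $I$-fragment, since $t$ is the only vertex of $B$ that can be incident with an edge of $T$ outside $B$.

A \textbf{reservoir} is a set of pairwise edge-disjoint embeddings, each answering some request, such that every request is answered by infinitely many of them.

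\begin{thm}\label{res}
Let $k$ be a positive integer, and suppose that one of the following holds:
\begin{itemize}
\item[(a)] $G$ is $(k+m)$-edge-connected to infinity;
\item[(b)] $G$ is $(k+1)$-edge-connected to infinity and has minimum degree at least $(k+1)m$.
\end{itemize}
Then $G$ has a reservoir $\mathcal{R}$ such that, writing $R$ for the set of all edges of its members:
\begin{enumerate}
\item every vertex of $F$ belongs to at most one member of $\mathcal{R}$;
\item $d_{G-R}(X)\geq k$ for every non-empty finite $X\subseteq F$.
\end{enumerate}
\end{thm}

The deletion of a single tree from a finite graph without harming its edge-connectivity has been studied before; see Clay and Jord\'an \cite{CJ} and the references there. Here the roots are prescribed and infinitely many trees have to be deleted. We first find one of them, and then show how to keep different ones from interfering.

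The first step rests on a standard uncrossing argument, which we state in a form that can be reused in Section \ref{implications}. Let $H$ be a graph and $L$ a set of vertices of finite degree in $H$. A set $R\subseteq E(H)$ is \textbf{$(k,L)$-removable} if $d_{H-R}(X)\geq k$ for every non-empty finite $X\subseteq L$. Given such a set, an edge $e\in E(H)\setminus R$ is \textbf{blocked} if $R\cup\{e\}$ is not $(k,L)$-removable.

\begin{lemma}\label{blocked}
Suppose that $d_H(X)\geq k+1$ for every non-empty finite $X\subseteq L$. Let $R$ be a finite $(k,L)$-removable set, let $u\in V(H)$, and let $Z$ consist of $u$ and the endpoints of the edges in $R$. Then at most $k\,|Z\cap L|$ edges at $u$ are blocked.
\end{lemma}
\begin{proof}
Call a non-empty finite set $X\subseteq L$ \textit{tight} if $d_{H-R}(X)=k$. Every blocked edge lies in $\delta_{H-R}(X)$ for some tight set $X$. Since $d_H(X)>k$, every tight set contains an endpoint of an edge of $R$, and thus meets $Z\cap L$. Moreover, the submodular inequality
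$$d_{H-R}(X\cap Y)+d_{H-R}(X\cup Y)\leq d_{H-R}(X)+d_{H-R}(Y)$$
shows that the union and the intersection of two intersecting tight sets are tight. By induction, the same holds for finitely many tight sets with a common vertex.

Fix $y\in (Z\cap L)\setminus\{u\}$. At most $k$ edges of $H-R$ at $u$ lie in the cut of some tight set that contains $y$ but not $u$. Indeed, given $k+1$ such edges, the union of the corresponding sets would be tight and would have all these edges in its cut. Taking intersections instead of unions, we see that at most $k$ edges of $H-R$ at $u$ lie in the cut of some tight set containing $u$. Sets of the latter kind exist only if $u\in L$. Adding these bounds proves the lemma.
\end{proof}

For the rest of the section we assume (a) or (b), and \textbf{removable} means $(k,F)$-removable in $G$.

\begin{prop}\label{single}
Let $Y\subseteq F$ and $E_0\subseteq E(G)$ be finite. Every request is answered by an embedding that has no vertex in $Y$, has no edge in $E_0$, and has a removable edge set.
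\end{prop}
\begin{proof}
Let $(B,t,v,W)$ be the request. After enlarging $Y$, we may assume that it contains all those endpoints of edges of $E_0$ that lie in $F$. Let $Y^+$ be the set of vertices of $F$ at distance at most $m$ from $Y$ in $G[F]$. This set is finite, since $G[F]$ is locally finite.

Starting from $\psi(t)=v$, we embed $B$ one edge at a time, keeping the set of edges used so far removable. Suppose that a subtree with $j<|E(B)|$ edges has been embedded, and that a new leaf has to be attached at a vertex $u$ of its image. We need a neighbor $w$ of $u$ that lies neither in $W$ nor in the current image, and such that $uw$ is not blocked. The first two conditions exclude at most $|W|+j\leq m-1$ neighbors. As for the third:
\begin{itemize}
\item In case (a), every set of at most $m$ edges is removable, so no edge is blocked. The degree of $u$ is at least $k+m>m-1$.
\item In case (b), the current image has at most $j$ vertices in $F$, because it contains $v\in I$. By Lemma \ref{blocked}, at most $kj\leq k(m-1)$ edges at $u$ are blocked. The degree of $u$ is greater than $(k+1)(m-1)$.
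\end{itemize}
Thus a suitable $w$ exists. If $u\in I$, there are infinitely many choices, and we pick one with $w\notin Y^+$ and $uw\notin E_0$.

Let $x\in F$ be a vertex of the resulting embedding. On the path from $v$ to $x$ in the image of $B$, consider the vertex $w$ that follows the last vertex of $I$. Then $w\notin Y^+$, and $w$ is joined to $x$ by a path of length less than $m$ in $G[F]$. Hence $x\notin Y$. It follows that no edge of the embedding with an endpoint in $F$ belongs to $E_0$. Its edges with both endpoints in $I$ were chosen outside $E_0$.
\end{proof}

The second step is a finiteness property of small cuts. It is related to the well-known fact that an edge lies in only finitely many minimal cuts of a given finite size (see \cite{TW}). We call a vertex set \textbf{connected} if it induces a connected subgraph of $G$.

\begin{lemma}\label{far}
Let $x,v\in V(G)$, let $s$ be an integer, and let $C_0,C_1,\dots$ be pairwise edge-disjoint connected subgraphs of $G$ containing $v$. Then there are only finitely many indices $i$ for which $C_i$ meets some connected set $X$ with $x\in X$, $v\notin X$ and $d_G(X)\leq s$.
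\end{lemma}
\begin{proof}
Suppose not. After passing to a subsequence, each $C_i$ meets such a set $X_i$. Since $G$ is countable, we may further assume that every vertex belongs either to finitely many of the $X_i$ or to all but finitely many of them. Let $X$ be the set of vertices of the second kind, so that $x\in X$ and $v\notin X$.

Each edge of $\delta_G(X)$ lies in $\delta_G(X_i)$ for all large $i$. This implies that $d_G(X)\leq s$, and therefore that $\delta_G(X)\subseteq\delta_G(X_i)$ for all large $i$. For such $i$, the connected graph $G[X_i]$ contains $x$ but no edge of $\delta_G(X)$, whence $X_i\subseteq X$. So $C_i$ meets both $X$ and its complement, and must contain an edge of $\delta_G(X)$. As the $C_i$ are pairwise edge-disjoint, this contradicts the finiteness of $\delta_G(X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{res}]
If $I=\emptyset$, there are no requests and we take $\mathcal{R}=\emptyset$. Otherwise, list the countably many requests in a sequence in which each appears infinitely often. We recursively choose an embedding $\psi_n$ answering the $n$-th request.

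Suppose that $\psi_0,\dots,\psi_{n-1}$ have been chosen so that the union $R_n$ of their edge sets is removable, and let $Y_n$ be the set of their vertices that lie in $F$. Applying Proposition \ref{single} repeatedly, we find infinitely many pairwise edge-disjoint embeddings that answer the $n$-th request, avoid $Y_n$ and $R_n$, and have removable edge sets. They all contain the vertex $v\in I$ specified by the request. Put $s=k+|R_n|+m$. By Lemma \ref{far}, applied to each of the finitely many $x\in Y_n$, we can choose one of them as $\psi_n$ so that
\begin{equation}\label{choice}
\psi_n\text{ meets no connected set }X\subseteq F\text{ with }X\cap Y_n\neq\emptyset\text{ and }d_G(X)\leq s.
\end{equation}

We claim that $R_{n+1}=R_n\cup E(\psi_n)$ is removable. Let $X\subseteq F$ be finite and non-empty. We may assume that $X$ is connected, since the cut of any component of $G[X]$ is contained in $\delta_G(X)$. One of the following cases applies:
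\begin{itemize}
\item If $X\cap Y_n=\emptyset$, then no edge of $R_n$ lies in $\delta_G(X)$. Hence $d_{G-R_{n+1}}(X)\geq k$, because $E(\psi_n)$ is removable.
\item If $d_G(X)>s$, then $d_{G-R_{n+1}}(X)>s-|R_n|-m=k$.
\item Otherwise, by (\ref{choice}), no edge of $\psi_n$ lies in $\delta_G(X)$. Hence $d_{G-R_{n+1}}(X)\geq k$, because $R_n$ is removable.
\end{itemize}

This completes the recursion. The set $\mathcal{R}=\{\psi_n:n\in\mathbb{N}\}$ is a reservoir, and it has the first property because $\psi_n$ avoids $Y_n$. For a non-empty finite $X\subseteq F$, the cut $\delta_G(X)$ is finite, so $R\cap\delta_G(X)=R_n\cap\delta_G(X)$ for some $n$. This gives the second property.
\end{proof}

\section{From fragments to copies of $T$}\label{completion}
\paragraph{}
We now combine the two previous sections to transfer any finite decomposition theorem of Bar\'at--Thomassen type to infinite graphs:

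\begin{thm}\label{transfer}
Suppose that $(k,d)$ suffices for $T$, and let $G$ be an infinite graph of minimum degree at least $d+m$. Then $G$ has a $T$-decomposition in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is $(k+m)$-edge-connected to infinity;
\item[(b)] $G$ is $(k+1)$-edge-connected to infinity and has minimum degree at least $(k+1)m$.
\end{itemize}
\end{thm}

Because these hypotheses concern only finite vertex sets, the reduction to countable graphs is elementary:

\begin{lemma}\label{countable}
It is enough to prove Theorem \ref{transfer} for countable graphs.
\end{lemma}
\begin{proof}
At each vertex of infinite degree, partition the incident edges into countably infinite groups. At each vertex of finite degree, let all incident edges form a single group. Consider the equivalence relation on $E(G)$ generated by lying in a common group. Every edge lies in one group at each of its endpoints and all groups are countable, so every equivalence class is countable.

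Let $H$ be the subgraph formed by one class and the endpoints of its edges, and let $X\subseteq V(H)$ be finite and non-empty. If some vertex of $X$ has infinite degree in $G$, then it has infinite degree in $H$, and $d_H(X)$ is infinite. Otherwise $H$ contains all edges of $G$ incident with $X$, and $d_H(X)=d_G(X)$. Hence $H$ is infinite and inherits the hypotheses on $G$. The union of $T$-decompositions of all these subgraphs is a $T$-decomposition of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Assume that $G$ is countable, and let $I$ and $F$ be as in Section \ref{reservoir}. Take $\mathcal{R}$ and $R$ from Theorem \ref{res}. Every vertex of $F$ is incident with at most $m$ edges of $R$, so it has degree at least $d$ in $G-R$. Thus Theorem \ref{partial} applies to $G-R$ with $P=I$, and gives a decomposition $\mathcal{D}$ of $G-R$ into $I$-fragments. Then $\mathcal{D}\cup\mathcal{R}$ is a decomposition of $G$ into $I$-fragments. Enumerate its members as $\varphi_0,\varphi_1,\dots$, and regard all of them as unused.

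We proceed in rounds, each of which uses finitely many members and assembles them into one copy of $T$. A round starts by taking the unused member of least index as the current fragment and marking it as used. Suppose that the current fragment is $\varphi:S\to G$ and that $S\neq T$. Choose an edge $tt'$ of $T$ with $t\in V(S)$ and $t'\notin V(S)$, and let $(B,t)$ be the branch containing $t'$. Then $S$ and $B$ have only the vertex $t$ in common, and $v=\varphi(t)$ belongs to $I$. The set $W=\varphi(V(S)\setminus\{t\})$ satisfies
$$|W|=|E(S)|\leq m-|E(B)|,$$
so $(B,t,v,W)$ is a request. Infinitely many members of $\mathcal{R}$ answer it, and only finitely many have been used. Choose an unused one, say $\psi$, and mark it as used.

The maps $\varphi$ and $\psi$ agree at $t$, and their images have no other vertex in common. Therefore $\varphi\cup\psi$ is an embedding of $S\cup B$. It is again an $I$-fragment, and it becomes the current fragment. After fewer than $m$ such steps the current fragment is defined on all of $T$, and the round ends.

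Every member of $\mathcal{D}\cup\mathcal{R}$ is used in exactly one round, since $\varphi_n$ is used within the first $n+1$ rounds. Hence the edge sets of the resulting copies of $T$ partition $E(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The pair $(k(T),k(T))$ suffices for $T$. A graph that is $(k(T)+m)$-edge-connected to infinity has minimum degree at least $k(T)+m$, so case (a) of Theorem \ref{transfer} applies.
\end{proof}

\section{Sharpness and implications of Theorem \ref{transfer}}\label{implications}
\paragraph{}
Case (b) of Theorem \ref{transfer} shows that $c_\infty(T)\leq c(T)+1$. One might expect infinite graphs to need less edge-connectivity than finite ones for some trees, because no leftover edges have to be dealt with at the end. This never happens, not even among locally finite graphs:

\begin{prop}\label{converse}
Suppose that every infinite, locally finite, $k$-edge-connected graph of minimum degree at least $d$ has a $T$-decomposition. Then $(k,D)$ suffices for $T$, where $D=\max\{d,5K^2m\}$ and $K=k(T)+1$.
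\end{prop}
\begin{proof}
Let $G$ be a finite $k$-edge-connected graph of minimum degree at least $D$ and size divisible by $m$. Following an idea of Klimo\v{s}ov\'a and Thomass\'e \cite{KT}, we use a highly edge-connected subgraph with a small boundary as an absorber.

Choose a minimal non-empty set $A\subseteq V(G)$ with $d_G(A)\leq 2K$, allowing $A=V(G)$. Since $D>2K$, we have $|A|\geq 2$. The graph $H=G[A]$ is $K$-edge-connected. Indeed, if $A$ were partitioned into non-empty sets $A_1,A_2$ with fewer than $K$ edges between them, then $d_G(A_1)+d_G(A_2)<4K$, contrary to the minimality of $A$.

Let $Q_0,Q_1,\dots$ be disjoint sets of $k+d$ new vertices each, and let $Q$ be their union. Obtain $G^*$ from $G$ by adding $Q$, all edges between $A$ and $Q_0$, and all edges between $Q_i$ and $Q_{i+1}$ for each $i$. Any cut that separates two vertices of $A\cup Q$ has at least $k+d$ edges, and any other cut is a cut of $G$. So $G^*$ is infinite, locally finite and $k$-edge-connected, with minimum degree at least $d$. Hence it has a $T$-decomposition.

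Cut the members of this decomposition into their $(A\cup Q)$-pieces. Each edge with both endpoints in $A\cup Q$ forms a piece by itself, and we discard these pieces. The others are $A$-fragments in $G$ whose edge sets partition $E(G)\setminus E(H)$. Each of them that is not defined on all of $T$ has a vertex in $A$, and hence an edge in $\delta_G(A)$. So there are at most $2K$ such incomplete fragments.

We complete them one edge at a time inside $H$. Fix $a\in A$ and put $L=A\setminus\{a\}$. We keep the set $R$ of edges of $H$ used so far $(K-1,L)$-removable in $H$. Note that always $|R|\leq 2Km$. Suppose that a new leaf has to be attached to an incomplete $A$-fragment at its vertex $u$, so that $u\in A$. Among the edges of $G$ at $u$, at most $2K$ leave $A$, at most $m$ lead to another vertex of the fragment, and at most $2Km$ belong to $R$. By Lemma \ref{blocked}, at most $(K-1)(4Km+1)$ are blocked. Since $K\geq 2$,
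$$2K+m+2Km+(K-1)(4Km+1)<4K^2m+2Km\leq 5K^2m\leq D.$$
Thus a suitable edge exists, and the extended embedding is again an $A$-fragment.

In the end, the edges of $G$ outside $H-R$ are partitioned into copies of $T$. So the size of $H-R$ is divisible by $m$. Moreover, $H-R$ is $(K-1)$-edge-connected, because each of its cuts has a side contained in $L$. As $K-1=k(T)$, it also has a $T$-decomposition.
\end{proof}

We can now prove the second main result. The example in its proof is a variant, with large minimum degree, of the subdivided star given by Merker in \cite{Merker}.

\begin{proof}[Proof of Theorem \ref{t2}]
The two inequalities follow from Proposition \ref{converse} and Theorem \ref{transfer}. Let $T$ be the path with two edges. It is well known that every finite connected graph of even size has a $T$-decomposition (see, for example, \cite{Merker}), so $c(T)=1$.

Given $d$, take disjoint finite cliques $C_0,C_1,\dots$, each with more than $d$ vertices, such that $C_0$ has an even number of edges and all the others have an odd number. Join a new vertex $v$ to each $C_i$ by a single edge $e_i$. The resulting graph is connected and has minimum degree at least $d$. Suppose that it has a $T$-decomposition. A member has exactly one edge in $E(C_i)\cup\{e_i\}$ if and only if it contains $e_i$ and has middle vertex $v$. By parity, $e_i$ lies in a member with middle vertex $v$ if and only if $i=0$. This is impossible, because such a member contains two of the edges $e_i$. Hence $c_\infty(T)=2$.
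\end{proof}

The extra unit is caused only by vertices of infinite degree. The components of a locally finite graph are countable, so Theorem \ref{partial} with $P=\emptyset$ applies to each of them. Together with Proposition \ref{converse}, this shows that the threshold for infinite locally finite graphs is exactly $c(T)$.

Inserting the results of \cite{KT} and \cite{Hasanvand} quoted in the Introduction into Theorem \ref{transfer}, we obtain:

\begin{corol}
Let $G$ be an infinite graph.
\begin{enumerate}
\item For every $\ell\geq 1$ there is an integer $d_\ell$, independent of $G$, with the following property. If $G$ is $4$-edge-connected to infinity and has minimum degree at least $d_\ell$, then $G$ decomposes into paths of length $\ell$.
\item There is an absolute constant $C'$ with the following property. If $G$ is $C'm$-edge-connected to infinity and has minimum degree at least $2^{C'm}$, then $G$ has a $T$-decomposition for every tree $T$ with $m$ edges.
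\end{enumerate}
\end{corol}

By \cite{BHLT}, no pair $(2,d)$ suffices for the path of length $9$. So Theorem \ref{t2} shows that $4$ cannot be replaced by $2$ in the first item. We do not know whether it can be replaced by $3$ for graphs that are not locally finite.

Theorem \ref{t1} also determines which finite graphs can take the place of $T$:

\begin{corol}\label{forests}
Let $J$ be a non-empty finite graph without isolated vertices. There is an integer $k$ such that every infinite graph that is $k$-edge-connected to infinity decomposes into copies of $J$ if and only if $J$ is a forest.
\end{corol}
\begin{proof}
The regular trees show that $J$ must be a forest. Conversely, let $J$ be a forest with components $J_1,\dots,J_r$. Take disjoint trees $S_1,\dots,S_{2r}$, where $S_{2i-1}$ and $S_{2i}$ are copies of $J_i$. Choose distinct vertices $a_j,b_j$ in each $S_j$, and identify $b_j$ with $a_{j+1}$ for every $j<2r$. This gives a tree $T$ in which the $S_j$ of odd index form one copy of $J$ and those of even index form another. Now apply Theorem \ref{t1} to $T$.
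\end{proof}

Finally, since only cuts with a finite side matter, our results apply to all infinite connected vertex-transitive graphs of large degree, including those with bridges:

\begin{corol}
For every non-empty finite forest $J$ without isolated vertices there is an integer $k$ such that every infinite connected vertex-transitive graph of degree at least $k$ decomposes into copies of $J$.
\end{corol}
\begin{proof}
Take $k$ from Corollary \ref{forests}, and let $G$ be such a graph, of degree $r\geq k$. It is enough to show that $G$ is $k$-edge-connected to infinity. This is clear if $r$ is infinite. If $r$ is finite, we use Mader's argument \cite{Mader} for finite vertex-transitive graphs.

Let $\lambda\geq 1$ be the least value of $d_G(X)$ over all non-empty finite sets $X$, and let $A$ be a smallest set attaining it. By submodularity, two such smallest sets are equal or disjoint. Hence any automorphism that maps some vertex of $A$ into $A$ fixes $A$ setwise. So all vertices of $A$ have the same number $q$ of neighbors outside $A$, where $1\leq q\leq r$. Then $|A|\geq r-q+1$, and therefore $\lambda=q|A|\geq q(r-q+1)\geq r\geq k$.
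\end{proof}

\end{document}
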